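\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathpartir}

\newcommand{\Ltwo}{\mathsf{L}_2^{\mathsf P}}
\newcommand{\Stwo}{\mathsf{S}_2^{\mathsf P}}
\newcommand{\Otwo}{\mathsf{O}_2^{\mathsf P}}
\newcommand{\Pc}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PTW}{\mathsf{PTW}}
\newcommand{\LOP}{\mathrm{LOP}}
\newcommand{\POP}{\mathrm{POP}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\beats}{\rightsquigarrow}

\begin{document}
\title{Partial Orders Separate the Linear Ordering Principle from
Symmetric Alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Linear Ordering versus Symmetric Alternation}
\institute{}
\maketitle

\begin{abstract}
The class $\Ltwo$ consists of the languages decided by the minimum of a
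polynomial-time total order. It lies inside the symmetric alternation class
$\Stwo$ and shares its best-known properties, and no oracle was known to
distinguish the two. We construct such an oracle. The idea comes from
Generalized Optimization Modulo Theories, which optimizes over a partial order
by repeatedly asking for a better solution. Partial orders supply our hard
problem, and the improvement loop, run by an adversary, supplies the proof.
We show that finding the least element of a partial order on $N$ points has
black-box cost $N^{\Omega(1)}$, even with adaptive calls to a solver for total
orders. Finding the source of a tournament is just as hard with a solver for
partial orders. The separation holds for both definitions of $\Ltwo$ in the
literature, and our oracle also separates these definitions from each other.
Finally, we prove that minimization for polynomial-time total orders does not
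imply the tournament principle in relativized bounded arithmetic. This was
previously known only under an unproved hypothesis.
\end{abstract}

\section{Introduction}

Symmetric alternation~\cite{Can,RS} models a debate in which two provers each
submit one argument to a polynomial-time judge. The resulting class $\Stwo$
contains $\mathsf{MA}$ and $\Pc^{\NP}$, and it is the target of a
Karp--Lipton collapse~\cite{Cai}. Its exponential-time analogue requires
circuits of near-maximum size~\cite{CHR,Li}.

Korten and Pitassi~\cite{KP} discovered that this circuit lower bound needs
only a judge who ranks all arguments in a total order. They introduced the
corresponding class $\Ltwo\subseteq\Stwo$ and a search problem, the Linear
Ordering Principle ($\LOP$). The smaller class also contains $\mathsf{MA}$
and $\Pc^{\NP}$~\cite{KP}, and it also admits a Karp--Lipton
collapse~\cite{HV1}. This raises the question of whether every judge can be
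made to rank arguments totally, that is, whether $\Ltwo=\Stwo$. An
unconditional separation would prove $\Pc\ne\NP$. To our knowledge, however,
even a relativizing proof of equality had not been excluded.

We exclude it, using an idea from automated reasoning. Tsiskaridze, Barrett,
and Tinelli~\cite{GOMT} generalize Optimization Modulo Theories from total to
partial orders. Their calculus for the generalized problem (GOMT) keeps a
current solution and a formula $\Delta$ that describes the better ones. It
strengthens $\Delta$ until nothing satisfies it, and it never needs a
numerical objective value.

We use this idea twice. First, the step from total to partial orders gives the
separating problem: the least element of a partial order can be identified in
$\Stwo$, but we show that it cannot be found with a solver for total orders.
Second, our adversary runs the improvement loop on each order that an
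algorithm submits to its solver. It builds the input as it goes, and it stops
when $\Delta$ is unsatisfiable on every input that remains possible. Enough
inputs remain to hide the answer.

\medskip\noindent\textbf{Contributions}\;
Let $\POP$ be the analogue of $\LOP$ for partial orders. We obtain:
\begin{itemize}
\item black-box lower bounds of $N^{\Omega(1)}$ against adaptive algorithms
with $\LOP$ or $\POP$ calls (Theorem~\ref{thm:lb});
\item a single oracle relative to which
\[
\Ltwo\ \subsetneq\ \Pc^{\LOP}\ \subsetneq\ \Pc^{\POP}\cap\Stwo\
\subsetneq\ \Stwo ,
\]
and relative to which $\Pc^{\POP}$ contains neither of the subclasses $\Otwo$
and $\PTW$ of $\Stwo$ (Theorem~\ref{thm:oracle}); and
\item an unconditional proof that the minimization principle does not imply
the tournament principle, which Narusevych~\cite{Nar} derived from a
conjecture (Theorem~\ref{thm:ba}).
\end{itemize}

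Section~\ref{sec:bg} fixes terminology. Section~\ref{sec:problem} defines the
black-box model and states the results. Section~\ref{sec:calc} presents the
adversary as a calculus and outlines its analysis.
Sections~\ref{sec:related} and~\ref{sec:concl} cover earlier work and open
questions. Complete proofs are in the appendices.

\section{Background}\label{sec:bg}

We write $[N]=\{0,\dots,N-1\}$ and take logarithms to base $2$. All orders are
strict, and smaller means better. Let $R$ be a binary relation. An element $w$
is \emph{minimal} if no $w'$ satisfies $R(w',w)$. It is a \emph{minimum} if
$R(w,w')$ for all $w'\ne w$. It is a \emph{winner} if $R(w,w')$ and
$\neg R(w',w)$ for all $w'\ne w$. A relation has at most one winner. The least
element of an order and the source of a tournament are winners.

An instance of $\LOP$ or $\POP$ is a number $u\ge1$ in binary and a circuit
defining a relation on $[u]$. A valid answer to $\POP$ is a minimal element or
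a \emph{violation}: a tuple of at most three elements on which irreflexivity
or transitivity fails. A valid answer to $\LOP$ is a minimum or a violation,
where a failure of totality now also counts. A \emph{solver} maps each
instance to a valid answer.

Table~\ref{tab:classes} lists the classes we use. Relative to an oracle $A$,
all machines and circuits may query $A$. We assume that machines never repeat
a call, so every sequence of valid answers comes from some solver.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{l@{\quad}p{0.76\textwidth}}
\hline
\textbf{Class} & \textbf{A language $L$ belongs to it if}\\
\hline
$\Stwo$~\cite{Can,RS} & for some polynomial-time $V$, $x\in L$ implies
$\exists y\forall z\,V(x,y,z)$, and $x\notin L$ implies
$\exists z\forall y\,\neg V(x,y,z)$, with $y,z$ of polynomial length\\
$\Otwo$~\cite{CR} & the same holds with the winning $y$ and $z$ depending
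only on $|x|$\\
$\Ltwo$~\cite{KP} & some polynomial-time $R(x,\cdot,\cdot)$ totally orders
the strings of a given polynomial length for every $x$, and the first bit of
the minimum is $L(x)$\\
$\PTW$~\cite{GGKN} & $L$ many-one reduces to deciding whether a relation
given by a circuit has a winner\\
$\Pc^{\LOP}$, $\Pc^{\POP}$ & some polynomial-time machine decides $L$ with
every solver for the problem named\\
\hline
\end{tabular}
\medskip
\caption{Complexity classes.}\label{tab:classes}
\end{table}

Either solver can answer $\NP$ queries and find witnesses. To do so, append an
always-accepted dummy to the list of potential witnesses, put the accepted
ones before the rejected ones, break ties by position, and ask for the
minimum. A $\POP$ solver also solves $\LOP$, since one $\NP$ query shows that
a minimal element is a minimum or finds a violation of totality. Thus,
relative to every oracle,
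\begin{equation}\label{eq:incl}
\Ltwo\subseteq\Pc^{\LOP}\subseteq\Pc^{\POP}\cap\Stwo .
\end{equation}
For the inclusion in $\Stwo$, note that a violation can be found with $\NP$
queries. If there is none, the bits of the minimum can be decided in $\Stwo$,
which is closed under polynomial-time Turing reductions by a relativizing
argument~\cite{RS}. The name $\Ltwo$ is also used for
$\Pc^{\LOP}$~\cite{KP,HV1}; we keep the two apart.

\section{Optimization with an Ordering Solver}\label{sec:problem}

\subsection{Formalization}

The input is a binary relation $\sqsubset$ on a set $[N]$ of \emph{points},
where $N\ge2$ is even.

\begin{definition}[Test, Call, Algorithm]
A \emph{test of cost $d$} is a decision tree that asks queries
``$u\sqsubset v$?'', mentions at most $d$ points on each branch, and accepts
or rejects.

A \emph{call of cost $d$} consists of a set $W$ with $1\le|W|\le2^d$ and a
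test $R(w,w')$ of cost $d$ for all $w,w'\in W$. On each input, it defines a
relation on $W$.

A \emph{$\LOP$-algorithm of cost $d$} makes at most $d$ calls of cost $d$ and
receives a valid $\LOP$ answer to each. Its calls and its output are arbitrary
functions of the earlier answers. It must be correct for all valid answers.
\emph{$\POP$-algorithms} are defined in the same way.
\end{definition}

\noindent
As in Section~\ref{sec:bg}, calls can simulate direct queries and $\NP$
queries. So a machine running in time $(\log N)^{O(1)}$ with access to
$\sqsubset$, to $\NP^{\sqsubset}$, and to a solver gives an algorithm of cost
$(\log N)^{O(1)}$.

\subsection{Multi-Objective Instances}

Our inputs aggregate up to three rankings. An algorithm sees the aggregate
relation only, and has no access to the rankings.

\begin{definition}[Profile]
For $k\in\{1,2,3\}$, a \emph{$k$-profile} $x$ is a set
$\dom x\subseteq[N]$ with $k$ total orders on it, called \emph{rankings}. It
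defines a relation on $[N]$, where $u\sqsubset_x v$ iff:
\begin{itemize}
\item $u,v\in\dom x$, and $u$ precedes $v$ in more than $k/2$ rankings; or
\item $u\in\dom x$ and $v\notin\dom x$; or
\item $u,v\notin\dom x$ and $u<v$.
\end{itemize}
\end{definition}

\noindent
The relation $\sqsubset_x$ is a total order for $k=1$, a partial order
(Pareto dominance) for $k=2$, and a tournament for $k=3$. Repeating the
ranking turns a $1$-profile into a $2$-profile with the same relation, and we
do this tacitly.

We write $\alpha|_Q$ for the restriction of a profile $\alpha$ to the points
in $Q$, and $\alpha-Q$ for its restriction to the other points. The profile
with the single point $v$ is $(v)$. Let $\alpha$ and $\beta$ have disjoint
domains. In $\alpha\oplus\beta$, every ranking lists $\alpha$ and then
$\beta$. For $2$-profiles, $\alpha\parallel\beta$ lists $\alpha$ first in the
first ranking and $\beta$ first in the second. This makes the two parts
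incomparable, so $\alpha\parallel\beta$ and $\beta\parallel\alpha$ define the
same relation.

\begin{example}\label{ex:cycle}
One might try to make a partial order total by ordering incomparable points
numerically. On $((3)\oplus(1))\parallel(2)$, this puts $1$ before $2$, $2$
before $3$, and $3$ before $1$. A call can be much more elaborate: its
elements may encode many points, and its tests may inspect further points. We
will find the same cycle, with profiles in place of the three points.
\end{example}

A call is \emph{robust} if it defines a total order on every $2$-profile. We
consider three \emph{settings}:
\begin{itemize}
\item[(S1)] $k=1$, and $\LOP$-algorithms that make only robust calls;
\item[(S2)] $k=2$, and $\LOP$-algorithms;
\item[(S3)] $k=3$, and $\POP$-algorithms.
\end{itemize}

\begin{theorem}[Lower Bound]\label{thm:lb}
In each setting, suppose that an algorithm of cost $d$ outputs the parity of
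the winner on every $k$-profile that has a winner. Then
\[ d\ \ge\ \tfrac19\,(N/\log N)^{1/11}. \]
\end{theorem}

\noindent
In particular, $\POP$ has no efficient black-box Turing reduction to $\LOP$,
even for partial orders of dimension two that have a least element.

\subsection{Applications}

\begin{theorem}[Oracle Separation]\label{thm:oracle}
There is an oracle relative to which
$\Ltwo\subsetneq\Pc^{\LOP}\subsetneq\Pc^{\POP}\cap\Stwo\subsetneq\Stwo$ and
$\Otwo\cap\PTW\not\subseteq\Pc^{\POP}$.
\end{theorem}

\begin{proof}(Sketch)
For each $n$, the oracle stores a relation on $[2^n]$ that has a winner. A
prover who names the winner cannot be refuted. The three settings of
Theorem~\ref{thm:lb} allow us to diagonalize against $\Ltwo$, $\Pc^{\LOP}$,
and $\Pc^{\POP}$. See Appendix~\ref{app:appl}. \qed
\end{proof}

The second application concerns Buss's theory $T^1_2(E)$, which has induction
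for $\Sigma^b_1$ formulas with an uninterpreted binary predicate
$E$~\cite{Buss}. Following~\cite{Nar}, $\mathsf{TMIN}(E)$ adds an axiom for
each $\Delta^b_1(E)$ formula with parameters: if the formula defines a total
order on $[u]$, where $u\ge1$, then that order has a minimum. Let
$\mathsf{PMIN}(E)$ be the corresponding theory for partial orders and minimal
elements; it contains $\mathsf{TMIN}(E)$. The \emph{tournament principle}
says that if $E$ is a tournament on $[u]$, then there is a list of at most
$|u|+1$ vertices such that every other vertex is beaten by one of them. Here
$|u|$ is the binary length of $u$.

\begin{theorem}[Independence]\label{thm:ba}
\begin{itemize}
\item[(i)] $\mathsf{TMIN}(E)$ does not prove that $E$ has a minimal element
on $[u]$ whenever $u\ge1$ and $E$ is a partial order on $[u]$.
\item[(ii)] Neither $\mathsf{TMIN}(E)$ nor $\mathsf{PMIN}(E)$ proves the
tournament principle.
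\end{itemize}
\end{theorem}

\begin{proof}(Sketch)
Herbrand's theorem turns a proof into an algorithm that contradicts
Theorem~\ref{thm:lb}. See Appendix~\ref{app:appl}. \qed
\end{proof}

\section{The Adversary Calculus}\label{sec:calc}

Fix a setting, the number $N$, and an integer $d\ge1$. Profiles are
$k$-profiles unless stated otherwise, and violations are those of the problem
($\LOP$ or $\POP$) named in the setting. Put
\[
s=14d^2,\qquad \eta=\frac1{100s},\qquad \lambda=\frac1{400\,d\,s^3}.
\]
The \emph{weight} of a family $\HH$ of subsets of $[N]$ is
$\wt(\HH)=\sum_{H\in\HH}\lambda^{|H|}$. The family is \emph{down-closed} if it
contains all subsets of its members.

\begin{definition}[Condition]
A \emph{condition} is a pair $(\pi,\HH)$, where $\pi$ is a profile and $\HH$
is a nonempty down-closed family of subsets of $[N]\setminus\dom\pi$. Its
weight is $\wt(\HH)$, and its \emph{instances} are the profiles
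$\beta\oplus\pi$ with $\dom\beta\in\HH$. It \emph{forces} whatever holds on
all its instances. It \emph{refines} another condition if all its instances
are instances of that condition.
\end{definition}

\noindent
The profile $\pi$ is the part of the input to which the adversary is
committed. Any set in $\HH$ may still be placed ahead of $\pi$, with arbitrary
rankings.

Let $Q(T,x)$ be the set of points that a test $T$ mentions on input
$\sqsubset_x$.

\begin{definition}[Witness]
A \emph{$T$-witness over $\pi$} is a profile $\alpha$, disjoint from $\pi$,
such that $T$ accepts $\alpha\oplus\pi$ and
$\dom\alpha\subseteq Q(T,\alpha\oplus\pi)$.
\end{definition}

Now fix a call $R$ of cost $d$ on a set $W$, robust in setting (S1). Fix also
a condition $(\pi_0,\HH_0)$ that is \emph{clean}, meaning that it forces $R$
to have no violation. The calculus searches for an element of $W$ that can be
forced to be minimal.

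\begin{definition}[State]
A \emph{state} $\langle\pi,\HH,\tau,m\rangle$ consists of a condition
$(\pi,\HH)$, a sequence $\tau=(w_1,\dots,w_t)$ in $W$, and a real number $m$.
The \emph{initial state} is $\langle\pi_0,\HH_0,(\,),2^d\rangle$. For
$w\in W$, the test $\Delta(w)$ runs all of $R(w,w_1),\dots,R(w,w_t)$ and
accepts iff they all accept.
\end{definition}

\noindent
Thus $\Delta$ is the conjunction of the \textsc{Better} constraints
of~\cite{GOMT}. Since the input is not yet fixed, we pair each element that
might satisfy $\Delta$ with a piece of input on which it does.

\begin{definition}[Candidate]
A \emph{candidate} of a state is a pair $a=(w_a,\alpha_a)$, where $w_a\in W$
and $\alpha_a$ is a $\Delta(w_a)$-witness over $\pi$. We write
\[ S_a=\dom\alpha_a,\qquad Q_a=Q(\Delta(w_a),\alpha_a\oplus\pi). \]
For $H\subseteq[N]$, let $U(H)$ be the set of candidates $a$ with
$S_a\subseteq H$. For a candidate $b$, the \emph{$b$-candidates} and the sets
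$U_b(H)$ are defined in the same way, with $\alpha_b\oplus\pi$ in place of
$\pi$ and $(w_1,\dots,w_t,w_b)$ in place of $\tau$.
\end{definition}

\subsection{Derivation Rules}

\begin{figure}[t]
\begin{mathpar}
\inferrule*[Left=A-Sat]{
 m\ge1 \\ b\text{ is a candidate} \\ \wt(\HH')\ge\wt(\HH)/(8N^{7s}) \\\\
 \HH'=\{H\setminus Q_b : H\in\HH,\ S_b\subseteq H,\
        |U_b(H\setminus Q_b)|\le0.95\,m\}
}{
 \pi:=\alpha_b\oplus\pi,\quad \HH:=\HH',\quad
 \tau:=(w_1,\dots,w_t,w_b),\quad m:=0.95\,m
}

\inferrule*[Left=A-Close]{
 m\ge1 \\ \wt(\HH')\ge\wt(\HH)/(4N) \\\\
 \HH'=\{H\in\HH : |U(H)|\le(1-\eta)m\}
}{
 \HH:=\HH',\quad m:=(1-\eta)m
}
\end{mathpar}
\caption{The two moves of the adversary.}\label{fig:rules}
\end{figure}

A \emph{derivation} starts in the initial state and applies the rules of
Figure~\ref{fig:rules}. We call a state \emph{saturated} when neither rule is
applicable. Both rules keep $m$ an upper bound on $|U(H)|$ for $H\in\HH$.

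\medskip\noindent\textbf{\textsc{A-Sat}}\;
This rule adopts $w_b$ as the new best solution. It adds $\alpha_b$ to the
input, which makes $w_b$ better than all earlier solutions. It also bars the
points in $Q_b$ from later use, so that the improvement persists.

\medskip\noindent\textbf{\textsc{A-Close}}\;
This rule discards the sets $H$ that support the most candidates. It handles
the case where many candidates share a point.

\subsection{Correctness}

We outline the analysis here and give it in full in
Appendix~\ref{app:corr}.

\begin{theorem}[Progress]\label{thm:progress}
A state of a derivation with $m\ge1$ is not saturated.
\end{theorem}

\begin{proof}(Sketch)
If \textsc{A-Close} does not apply, then for many $H$ three random candidates
in $U(H)$ are unlikely to interfere with each other. Among three such
candidates, the one placed ahead cannot always win the comparison, or we could
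build a cycle as in Example~\ref{ex:cycle}. So adopting a random candidate
eliminates a constant fraction of the others. The new comparisons may also
create candidates, by finding further points of $H$. Such finds are rare
because $\HH$ is down-closed. \qed
\end{proof}

\begin{theorem}[Solution Soundness]\label{thm:sound}
In a saturated state of a derivation, $\tau$ is nonempty, and $(\pi,\HH)$
forces its last element to be a valid answer to $R$.
\end{theorem}

\begin{proof}(Sketch)
Here $m<1$, so no candidate is left on any $H\in\HH$. By transitivity, a
better element would give one. \qed
\end{proof}

\begin{theorem}[Forcing]\label{thm:force}
Let $R$ be a call of cost $d$, robust in setting (S1). Every condition
$(\pi,\HH)$ has a refinement of weight at least $N^{-6000d^3}\wt(\HH)$ that
forces one fixed answer to $R$ to be valid.
\end{theorem}

\begin{proof}(Sketch)
Either a violation can be forced, or we pass to a clean condition and run the
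calculus. Derivations are short because $m$ decreases geometrically. \qed
\end{proof}

\noindent
Theorem~\ref{thm:lb} follows by forcing the answer to each call in turn. The
remaining weight is so large that the winner can still be given either parity.

\section{Related Work}\label{sec:related}

\emph{Classes near $\Ltwo$.} Hirsch and Volkovich place $\Ltwo$ between
$\Pc^{\mathsf{prMA}}$ and $\Pc^{\mathsf{prSBP}}$~\cite{HV1}, and extend the
upper bound to $\Stwo$~\cite{HV2}. Gilboa et al.~\cite{GGKN} prove
$\Ltwo\subseteq\PTW\subseteq\Stwo$. Under derandomization hypotheses,
$\Stwo=\Pc^{\NP}$~\cite{SU}, so $\Ltwo$ and $\Stwo$ may well be equal in the
unrelativized world. Theorem~\ref{thm:oracle} shows that no relativizing
argument proves this. Korten and Pitassi state that the order-based and
reduction-based definitions of $\Ltwo$ agree~\cite[Theorems~5 and~6]{KP};
Hirsch and Volkovich~\cite[Remark~2.8]{HV2} avoid relying on this. Our oracle
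shows that the equivalence does not relativize. It does not refute the
unrelativized statement.

\emph{Black-box separations.} Strong Range Avoidance does not reduce to
$\LOP$~\cite{KP}, and $\LOP$ does not reduce to Strong Range
Avoidance~\cite{FGIM}. The first result is the earlier lower bound against
$\LOP$ calls. It comes from a lower bound for depth-three circuits and does
not supply a hard language in $\Stwo$.

\emph{Bounded arithmetic.} The minimization principle goes back to Chiari and
Kraj\'{\i}\v{c}ek~\cite{CK}. The closest work to ours is by
Narusevych~\cite{Nar}. He shows that a small partial assignment can fix the
minimum of a total order whose comparisons make one query each. His proof uses
a triangle lemma to eliminate a constant fraction of the elements, and our
Lemma~\ref{lem:tri} plays the same role. For arbitrary polynomial-time
comparisons, he derives the independence of the tournament principle from a
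Factorization Hypothesis. We need no hypothesis, because our conditions carry
a weighted family $\HH$ in addition to a partial assignment.

\emph{Techniques.} The use of partial orders, the formula $\Delta$, and the
rule format come from the GOMT calculus~\cite{GOMT}. Shrinking a set of
candidates with the help of typical members appears in the upper bounds
of~\cite{Cai,HV1}. Placing committed points behind all uncommitted ones is the
usual adversary for ordering principles, and Atserias and Thapen~\cite{AT} use
random partial orderings to hide a small set of points. Comparing weights by
deleting points is a standard device, familiar from the encoding arguments for
sunflowers~\cite{ALWZ}.

\section{Conclusion and Future Work}\label{sec:concl}

In the black-box model, total orders, partial orders, and tournaments give
strictly increasing levels of difficulty for finding a winner. This separates
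$\Ltwo$ from $\Stwo$ relative to an oracle, and it separates the corresponding
principles in bounded arithmetic. It also shows that optimization over an
arbitrary partial order cannot be compiled, in a black-box way, into a few
optimization queries over total orders.

We have not optimized the exponent $1/11$. We also leave open whether setting
(S2) stays hard for partial orders of bounded width, and whether some oracle
separates $\Stwo$ from $\Pc^{\PTW}$.

\begin{thebibliography}{99}
\bibitem{ALWZ} Alweiss, R., Lovett, S., Wu, K., Zhang, J.: Improved bounds for
the sunflower lemma. Ann. of Math. 194(3) (2021)
\bibitem{AT} Atserias, A., Thapen, N.: The ordering principle in a fragment of
approximate counting. ACM Trans. Comput. Log. 15(4) (2014)
\bibitem{Buss} Buss, S.R.: Bounded Arithmetic. Bibliopolis (1986)
\bibitem{Cai} Cai, J.-Y.: $\mathrm{S}_2^p\subseteq\mathrm{ZPP}^{\mathrm{NP}}$.
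J. Comput. Syst. Sci. 73(1) (2007)
\bibitem{Can} Canetti, R.: More on BPP and the polynomial-time hierarchy. Inf.
Process. Lett. 57(5) (1996)
\bibitem{CR} Chakaravarthy, V.T., Roy, S.: Oblivious symmetric alternation.
In: STACS (2006)
\bibitem{CHR} Chen, L., Hirahara, S., Ren, H.: Symmetric exponential time
requires near-maximum circuit size. In: STOC (2024)
\bibitem{CK} Chiari, M., Kraj\'{\i}\v{c}ek, J.: Witnessing functions in
bounded arithmetic and search problems. J. Symb. Log. 63(3) (1998)
\bibitem{FGIM} Fleming, N., G\'al, A., Imrek, D., Marciot, C.: Separations
above TFNP from Sherali-Adams lower bounds. In: CCC (2026). arXiv:2602.16810
\bibitem{GGKN} Gilboa, M., Goldberg, P.W., Koutsoupias, E., Nisan, N.:
Complexity of unambiguous problems in $\Sigma_2^P$. arXiv:2510.19084 (2025)
\bibitem{HV1} Hirsch, E.A., Volkovich, I.: Upper and lower bounds for the
Linear Ordering Principle. In: STACS (2026). arXiv:2503.19188
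\bibitem{HV2} Hirsch, E.A., Volkovich, I.: The ultimate Karp--Lipton collapse.
arXiv:2611.16096 (2026)
\bibitem{KP} Korten, O., Pitassi, T.: Strong vs. weak range avoidance and the
Linear Ordering Principle. In: FOCS (2024). ECCC TR24-076
\bibitem{Li} Li, Z.: Symmetric exponential time requires near-maximum circuit
size: simplified, truly uniform. In: STOC (2024)
\bibitem{Nar} Narusevych, M.: Minimization principle for polynomial-time
predicates and forcing in bounded arithmetic. arXiv:2606.01163 (2026)
\bibitem{RS} Russell, A., Sundaram, R.: Symmetric alternation captures BPP.
Comput. Complexity 7(2) (1998)
\bibitem{SU} Shaltiel, R., Umans, C.: Pseudorandomness for approximate
counting and sampling. Comput. Complexity 15(4) (2006)
\bibitem{GOMT} Tsiskaridze, N., Barrett, C., Tinelli, C.: Generalized
Optimization Modulo Theories. arXiv:2404.16122 (2024)
\end{thebibliography}

\appendix

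\section{Correctness}\label{app:corr}

We keep the notation of Section~\ref{sec:calc}. A profile with at most $s$
points is given by at most three lists of length at most $s$. So there are at
most $(N+1)^{3s}\le N^{6s}$ such profiles.

\begin{lemma}[Locality]\label{lem:local}
Let $T$ be a test, let $x,y$ be profiles, and let $Q=Q(T,x)$. Suppose that
$Q\cap\dom x=Q\cap\dom y$, and that $\sqsubset_x$ and $\sqsubset_y$ agree on
this set. Then $T$ has the same run on $x$ and $y$. In particular, if $T$
accepts $x=\beta\oplus\pi$, then $\beta|_Q$ is a $T$-witness over $\pi$.
\end{lemma}

\begin{proof}
By the definition of the relation of a profile, $\sqsubset_x$ and
$\sqsubset_y$ agree on all of $Q$. Each query of the run on $x$ therefore has
the same answer on $y$. For the last claim, take $y=\beta|_Q\oplus\pi$. \qed
\end{proof}

\begin{lemma}[Deletion]\label{lem:del}
If $\HH$ is down-closed and $S\cap J=\emptyset$, then
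\[
\wt\{H\in\HH: S\cup J\subseteq H\}\ \le\
\lambda^{|J|}\,\wt\{H\in\HH: S\subseteq H\}.
\]
\end{lemma}

\begin{proof}
The map $H\mapsto H\setminus J$ is an injection from the first family into the
second, and it divides each weight by $\lambda^{|J|}$. \qed
\end{proof}

\begin{lemma}[Commitment]\label{lem:commit}
Let $(\pi,\HH)$ be a condition, $T$ a test of cost $s$, and $\alpha$ a
$T$-witness over $\pi$ with $S=\dom\alpha\in\HH$. Put
$Q=Q(T,\alpha\oplus\pi)$ and
$\HH^*=\{H\setminus Q: H\in\HH,\ S\subseteq H\}$. Then
$(\alpha\oplus\pi,\HH^*)$ is a condition that refines $(\pi,\HH)$ and forces
$T$ to accept. Moreover, every $\GG\subseteq\HH$ satisfies
$\wt\{H\setminus Q:H\in\GG\}\ge\wt(\GG)/2$.
\end{lemma}

\begin{proof}
We have $S\subseteq Q$, so $\emptyset\in\HH^*$ and the members of $\HH^*$
avoid $\dom(\alpha\oplus\pi)$. Suppose that $G\subseteq H\setminus Q$ with
$S\subseteq H\in\HH$. Then $G\cup S\in\HH$ and $(G\cup S)\setminus Q=G$. This
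shows that $\HH^*$ is down-closed. It also shows that
$\beta\oplus\alpha\oplus\pi$ is an instance of $(\pi,\HH)$ whenever
$\dom\beta\in\HH^*$. Since $\dom\beta$ avoids $Q$, the test $T$ accepts this
instance by Lemma~\ref{lem:local}.

For a given $G$, the sets $H$ with $H\setminus Q=G$ have total weight at most
$\lambda^{|G|}(1+\lambda)^{s}\le2\lambda^{|G|}$. Summing over $G$ proves the
last claim. \qed
\end{proof}

\begin{lemma}[Invariants]\label{lem:inv}
In every state of a derivation, with $\tau=(w_1,\dots,w_t)$:
\begin{itemize}
\item[(a)] $(\pi,\HH)$ is a condition that refines $(\pi_0,\HH_0)$, and so is
clean;
\item[(b)] it forces $R(w_j,w_i)$ for all $1\le i<j\le t$;
\item[(c)] $|U(H)|\le m$ for all $H\in\HH$; and
\item[(d)] if $m\ge1$, then $(t+1)d\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (d) follows from $m\le2^d\,0.95^t$ and $0.95^{14}<1/2$, which give
$t<14d$. We prove the other parts by induction. Initially $\Delta(w)$ accepts
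without a query. The candidates are then the pairs consisting of some $w\in W$
and the empty profile, so (a)--(c) hold.

The numbers $|U(H)|$ and $|U_b(H)|$ are monotone in $H$, so an upper bound on
either defines a down-closed family. In both rules $\HH'$ has positive weight
and is therefore nonempty. This settles \textsc{A-Close}. For \textsc{A-Sat},
apply Lemma~\ref{lem:commit} to $T=\Delta(w_b)$ and $\alpha_b$. Then $\HH'$ is
a down-closed subfamily of $\HH^*$, which gives (a) and (b). Part (c) holds by
the definition of $\HH'$. \qed
\end{proof}

For the next two lemmas, fix a state of a derivation with $m\ge1$. By
Lemma~\ref{lem:inv}(d), the profile of every candidate, and of every
$b$-candidate, has at most $s$ points. For candidates $a,b$, write
$a\beats b$ if $R(w_a,w_b)$ accepts
\[ x_{a,b}=(\alpha_a-S_b)\oplus\alpha_b\oplus\pi . \]
The following lemma is where the three settings are treated differently.

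\begin{lemma}[Three Candidates]\label{lem:tri}
Let $H\in\HH$ and $u=|U(H)|>0$. Suppose that each point lies in $S_a$ for at
most $u/(99s)$ candidates $a\in U(H)$. Then at most $0.9\,u^2$ pairs
$(a,b)\in U(H)^2$ satisfy $a\beats b$.
\end{lemma}

\begin{proof}
Let $P(a,b)$ be the union of $S_a$, $S_b$, and $Q(R(w_a,w_b),x_{a,b})$. If
$k\le2$ and $S_a\cap S_b=\emptyset$, include also the points that
$R(w_a,w_b)$ mentions on $(\alpha_a\parallel\alpha_b)\oplus\pi$. Then
$|P(a,b)|\le2s+2d\le3s$.

Call a triple $(a_1,a_2,a_3)$ \emph{separated} if
$S_{a_l}\cap P(a_i,a_j)=\emptyset$ for all six permutations $(i,j,l)$ of
$(1,2,3)$. Three independent uniform members of $U(H)$ fail to be separated
with probability at most $6\cdot3s/(99s)<0.2$. We show that in a separated
triple, $a_i\beats a_j$ fails for some $i\ne j$. It follows that
$6\Pr[a_1\beats a_2]\le5+0.2$, which proves the lemma.

Suppose instead that all six relations hold in a separated triple. Write
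$a_i=(z_i,\alpha_i)$. The domains of the $\alpha_i$ are pairwise disjoint
subsets of $H$.

\smallskip\noindent
(Settings (S1) and (S2))\; The call $R$ defines a total order on
$\gamma\oplus\pi$ for every $2$-profile $\gamma$ with $\dom\gamma\subseteq H$.
This holds by robustness in (S1) and by cleanness in (S2). By irreflexivity,
$z_1,z_2,z_3$ are distinct. Renumber the triple so that $R(z_1,z_2)$ and
$R(z_2,z_3)$ accept
\[ ((\alpha_1\parallel\alpha_2)\parallel\alpha_3)\oplus\pi ; \]
the relation of this profile does not depend on the numbering. By separation
and Lemma~\ref{lem:local}, $R(z_1,z_2)$ accepts
$(\alpha_1\parallel\alpha_2)\oplus\pi$, and $R(z_2,z_3)$ accepts
$(\alpha_2\parallel\alpha_3)\oplus\pi$. Since $a_3\beats a_1$, the test
$R(z_3,z_1)$ accepts $\alpha_3\oplus\alpha_1\oplus\pi$. Now consider
\[ y=((\alpha_3\oplus\alpha_1)\parallel\alpha_2)\oplus\pi . \]
Deleting $\alpha_3$, $\alpha_1$, or $\alpha_2$ from $y$ gives, respectively,
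the relations of the last three profiles. By separation, none of the three
runs mentions a deleted point. So all three tests accept $y$, by
Lemma~\ref{lem:local}. This is a cycle in a total order, a contradiction.

\smallskip\noindent
(Setting (S3))\; Let $\gamma$ be the $3$-profile whose rankings list the parts
in the orders
\[
(\alpha_1,\alpha_2,\alpha_3),\qquad(\alpha_2,\alpha_3,\alpha_1),\qquad
(\alpha_3,\alpha_1,\alpha_2),
\]
where the $r$th ranking of $\gamma$ uses the $r$th ranking inside each part.
For $(i,j)\in\{(1,2),(2,3),(3,1)\}$, the part $\alpha_i$ precedes $\alpha_j$
in two rankings. Deleting the third part from $\gamma\oplus\pi$ thus gives the
relation of $\alpha_i\oplus\alpha_j\oplus\pi$. By separation and
Lemma~\ref{lem:local}, the tests $R(z_1,z_2)$, $R(z_2,z_3)$, and $R(z_3,z_1)$
all accept $\gamma\oplus\pi$. But this profile is an instance of a clean
condition, so $R$ defines a partial order on it, a contradiction. \qed
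\end{proof}

Next we compare the candidates before and after adopting a candidate $b$. Let
$c=(w,\beta)$ be a $b$-candidate. With $\Delta$ still referring to the current
state, put
\[
Q=Q(\Delta(w),\beta\oplus\alpha_b\oplus\pi),\qquad
a=\bigl(w,(\beta\oplus\alpha_b)|_Q\bigr),\qquad
J_c=\dom\beta\setminus Q .
\]
By Lemma~\ref{lem:local}, $a$ is a candidate. We call $c$ a \emph{$b$-child}
of $a$, and $J_c$ its set of \emph{fresh} points. Directly from the
definitions,
\begin{equation}\label{eq:child}
\beta-J_c=\alpha_a-S_b,\qquad J_c\cap(S_a\cup S_b)=\emptyset,\qquad
S_a\subseteq\dom\beta\cup S_b .
\end{equation}

\begin{lemma}[Children]\label{lem:child}
Let $a,b$ be candidates. Then $a$ has at most one $b$-child without fresh
points, and it has none unless $a\beats b$. For $j\ge1$, it has at most
$(ds^3)^j$ $b$-children with exactly $j$ fresh points.
\end{lemma}

\begin{proof}
Let $c=(w_a,\beta)$ be a $b$-child of $a$, and let $T=R(w_a,w_b)$. Since $c$
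is a $b$-candidate, $T$ accepts $\beta\oplus\alpha_b\oplus\pi$, and this run
mentions every fresh point. If $J_c=\emptyset$, then $\beta=\alpha_a-S_b$
by~\eqref{eq:child}. This determines $c$ and shows that $a\beats b$.

Otherwise, list $J_c$ as $v_1,\dots,v_j$ in order of first mention in that
run, breaking ties within a query arbitrarily. Put
$\beta_i=\beta-\{v_{i+1},\dots,v_j\}$, so that $\beta_0=\alpha_a-S_b$ and
$\beta_j=\beta$. The queries before the first one that mentions $v_i$ mention
none of $v_i,\dots,v_j$. They have the same answers on
$\beta_{i-1}\oplus\alpha_b\oplus\pi$, so $T$ mentions $v_i$ on that profile
too. Given $\beta_{i-1}$, there are therefore at most $d$ choices for $v_i$.
There are at most $s$ positions for $v_i$ in each of at most three rankings.
So there are at most $ds^3$ choices for $\beta_i$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:progress}]
Let $\HH^-=\{H\in\HH:|U(H)|\le(1-\eta)m\}$. Assume that \textsc{A-Close} does
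not apply, so that $\wt(\HH^-)<\wt(\HH)/(4N)$. We show that \textsc{A-Sat}
applies.

\smallskip\noindent
(Few candidates share a point)\; Call $H\in\HH$ \emph{spread} if neither $H$
nor any set $H\setminus\{v\}$ lies in $\HH^-$. The members of $\HH$ that are
not spread have weight at most
\[ (1+\lambda N)\wt(\HH^-)\le\wt(\HH)/2 . \]
Let $H$ be spread and $u=|U(H)|$. Then $(1-\eta)m<u\le m$. The number of
$a\in U(H)$ with $v\in S_a$ is
\[
u-|U(H\setminus\{v\})|<\eta m<\frac{\eta u}{1-\eta}\le\frac u{99s}.
\]
So Lemma~\ref{lem:tri} applies to $H$.

\smallskip\noindent
(Few children have fresh points)\; Let $e(H)$ count the triples $(a,b,c)$ in
which $a,b\in U(H)$ and $c$ is a $b$-child of $a$ with
$\emptyset\ne J_c\subseteq H$. By~\eqref{eq:child} and
Lemmas~\ref{lem:del} and~\ref{lem:child}, summing over all candidates $a,b$,
\begin{align*}
\sum_{H\in\HH}\lambda^{|H|}e(H)
&\le\sum_{a,b}\wt\{H\in\HH:S_a\cup S_b\subseteq H\}
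   \sum_{j\ge1}(\lambda ds^3)^j\\
&=\frac1{399}\sum_{H\in\HH}\lambda^{|H|}\,|U(H)|^2
 \ \le\ \frac{m^2}{399}\,\wt(\HH).
\end{align*}
So the sets with $e(H)>m^2/50$ have weight less than $\wt(\HH)/4$. Call $H$
\emph{good} if it is spread and $e(H)\le m^2/50$. The good sets have weight at
least $\wt(\HH)/4$.

\smallskip\noindent
(Choosing $b$)\; Let $H$ be good and $u=|U(H)|$, so $0.99m<u\le m$. If
$b\in U(H)$ and $c\in U_b(H)$, then by~\eqref{eq:child} $c$ is a $b$-child of
a member of $U(H)$, and $J_c\subseteq H$. Lemmas~\ref{lem:tri}
and~\ref{lem:child} give
\[
\sum_{b\in U(H)}|U_b(H)|\ \le\ 0.9\,u^2+m^2/50 .
\]
Hence some $b\in U(H)$ satisfies $|U_b(H)|\le0.9u+m^2/(50u)\le0.95m$.

There are at most $2^dN^{6s}\le N^{7s}$ candidates in total. So one candidate
$b$ works for a family $\GG$ of good sets with
$\wt(\GG)\ge\wt(\HH)/(4N^{7s})$. For this $b$, the family $\HH'$ in
\textsc{A-Sat} contains $H\setminus Q_b$ for every $H\in\GG$. By
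Lemma~\ref{lem:commit}, $\wt(\HH')\ge\wt(\HH)/(8N^{7s})$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sound}]
By Theorem~\ref{thm:progress}, $m<1$. By Lemma~\ref{lem:inv}(c), $U(H)$ is
empty for all $H\in\HH$. When $\tau$ is empty, $U(\emptyset)$ has $|W|\ge1$
members. So $\tau=(w_1,\dots,w_t)$ with $t\ge1$.

Suppose that some $R(w,w_t)$ accepts an instance $\beta\oplus\pi$. By
Lemma~\ref{lem:inv}(a,b) and transitivity, $\Delta(w)$ accepts this instance.
Lemma~\ref{lem:local} then gives a member of $U(\dom\beta)$, a contradiction.
So $w_t$ is minimal on every instance. In (S1) and (S2), cleanness makes $R$
total, so $w_t$ is a minimum. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:force}]
There are at most $3\cdot2^{3d}$ potential violations $\nu$. Each is checked
by a test $T_\nu$ of cost $3d\le s$. Let $\HH_0$ consist of those $H\in\HH$
for which no $T_\nu$ accepts any $\beta\oplus\pi$ with $\dom\beta\subseteq H$.
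This family is down-closed.

Suppose that $\wt(\HH_0)<\wt(\HH)/2$. By Lemma~\ref{lem:local}, each
$H\in\HH\setminus\HH_0$ contains the domain of a $T_\nu$-witness $\alpha$ for
some $\nu$. One pair $(\nu,\alpha)$ serves a family of weight at least
$\wt(\HH)/(6\cdot2^{3d}N^{6s})$. Lemma~\ref{lem:commit} gives a refinement
that forces $\nu$ to be a violation and loses a further factor of at most $2$.
The total loss is at most $12\cdot2^{3d}N^{6s}\le N^{6000d^3}$.

Otherwise, $(\pi,\HH_0)$ is a clean condition of weight at least
$\wt(\HH)/2$, and we run the calculus from it. Both rules require $m\ge1$, and
both $0.95^{14}$ and $(1-\eta)^{100s}$ are less than $1/2$. So we reach a
saturated state after at most $14d$ applications of \textsc{A-Sat} and $100sd$
applications of \textsc{A-Close}. The total loss is at most
\[
2\,(8N^{7s})^{14d}\,(4N)^{100sd}\ \le\ N^{1+112sd+300sd}\ \le\ N^{6000d^3}.
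\]
Theorem~\ref{thm:sound} supplies the answer. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lb}]
Start with the empty profile and the family of all subsets of $[N]$, which has
weight $(1+\lambda)^N$. Simulate the algorithm, answering each call by
Theorem~\ref{thm:force}. Refinement preserves the validity of earlier answers.
We end with a condition $(\pi,\HH)$ such that
$\wt(\HH)\ge(1+\lambda)^NN^{-6000d^4}$, and with one run of the algorithm that
is valid on all its instances.

If $\{v\}\in\HH$, then $(v)\oplus\pi$ is an instance with winner $v$. Since
the algorithm is correct, all such $v$ have the same parity. As $\HH$ is
down-closed, $\wt(\HH)\le(1+\lambda)^{N/2}$. Using
$\log(1+\lambda)\ge\lambda$, we obtain $\lambda N/2\le6000\,d^4\log N$. Since
$1/\lambda=400\cdot14^3d^7$,
\[
N\ \le\ 12000\cdot400\cdot14^3\,d^{11}\log N\ \le\ (9d)^{11}\log N ,
\]
which is the claimed bound. \qed
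\end{proof}

\section{Applications}\label{app:appl}

\begin{proof}[of Theorem~\ref{thm:oracle}]
For $n\ge1$, \emph{block $n$} of an oracle $A$ is the relation $\sqsubset_n$
on $[2^n]$ in which $u\sqsubset_n v$ iff $A$ contains the concatenation of the
$n$-bit strings for $u$ and $v$. We will ensure that every block has a winner.
Define
\begin{align*}
L_3&=\{1^n:\text{the winner of $\sqsubset_n$ is odd}\},\\
L_2&=\{1^n\in L_3:\text{$\sqsubset_n$ is a partial order}\},\\
L_1&=\{1^n\in L_3:\text{$\sqsubset_n$ is a total order}\}.
\end{align*}

\noindent
(Upper bounds)\; For $L_3$, the judge accepts $(1^n,y,z)$ iff $y$ is odd and
either $z$ is odd or $y\sqsubset_n z$. An odd winner is a winning $y$, and an
even winner is a winning $z$. These depend only on $n$, so
$L_3\in\Otwo\subseteq\Stwo$. The relation ``$u$ is odd and
$u\sqsubset_n v$'' has a winner iff $1^n\in L_3$, so $L_3\in\PTW$. Letting the
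second prover win also by exhibiting a violation gives $L_2\in\Stwo$. Finally,
one $\NP$ query checks the order axioms, and if they hold, one call returns
the winner. So $L_2\in\Pc^{\POP}$ and $L_1\in\Pc^{\LOP}$.

\smallskip\noindent
(Diagonalization)\; By~\eqref{eq:incl}, it remains to arrange that
\[ L_1\notin\Ltwo,\qquad L_2\notin\Pc^{\LOP},\qquad L_3\notin\Pc^{\POP}. \]
Enumerate the polynomially clocked machines of the three kinds, and treat one
at each stage. On input $1^n$, the machine and the circuits in its calls can
query only blocks of index at most $q(n)$, for a polynomial $q(n)\ge n$. Once
all these blocks except block $n$ are fixed, the machine is an algorithm on
$N=2^n$ points of some polynomially bounded cost $d(n)$. Choose $n$ beyond all
blocks fixed so far, with $d(n)<\frac19(2^n/n)^{1/11}$. Set each unfixed block
up to $q(n)$, other than block $n$, to the numerical order.

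For a machine with a $\POP$ solver, setting (S3) of Theorem~\ref{thm:lb} gives
a $3$-profile with a winner, and a valid run on it with the wrong output. Use
its relation as block $n$. The answers in this run extend to a solver, so the
machine does not decide $L_3$. For a machine with a $\LOP$ solver, setting
(S2) gives a partial order with a winner on which the machine fails to decide
$L_2$.

An $\Ltwo$ predicate is a single call $R$, and the output is the first bit of
the minimum. If $R$ is robust, setting (S1) gives a total order on which this
output is wrong for $L_1$, and we use it as block $n$. Otherwise, $R$ has a
violation on some $2$-profile $x$. The tests involved mention a set $Q$ of at
most $3d(n)<N$ points. Choose $v\notin Q$, and use the relation of
$(v)\oplus x|_Q$ as block $n$. It has the winner $v$, and the violation
persists by Lemma~\ref{lem:local}. So the predicate does not define a total
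order relative to $A$.

Later stages change no block up to $q(n)$, so these failures are permanent.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ba}]
Let $\Pi=\LOP$ for (i) and $\Pi=\POP$ for (ii). In (ii), it suffices to treat
$\mathsf{PMIN}(E)$. Extend the language with a function symbol for every
polynomially clocked machine with oracles $E$ and $\sigma$. A \emph{standard
structure} is $\mathbb N$ with an arbitrary relation $E$, where these symbols
are interpreted using an arbitrary solver $\sigma$ for $\Pi$ relative to $E$.
Let $\Gamma$ be the set of universal sentences true in all standard
structures.

First, every $\Sigma^b_1(E)$ formula is equivalent in $\Gamma$ to a
quantifier-free formula. We use induction on the formula; connectives are
immediate. Consider $\exists y\le r\;\theta(y)$, where
$\theta\in\Sigma^b_1(E)$ has a quantifier-free equivalent $\theta'$. Since
$\sigma$ finds $\NP^E$ witnesses, some term $f$ in the parameters returns a
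witness whenever one exists. So $\Gamma$ contains the universal closure of
\[ y\le r\wedge\theta'(y)\ \rightarrow\ f\le r\wedge\theta'(f), \]
and $f\le r\wedge\theta'(f)$ is the required equivalent. Sharply bounded
quantifiers are handled in the same way, by exhaustive search for a witness or
a counterexample. By negation, the claim extends to $\Pi^b_1(E)$ formulas.

Second, $\Gamma$ proves the theory in question. The basic axioms are true
universal sentences. For $\Sigma^b_1(E)$ induction, if $\theta'(0)$ and
$\neg\theta'(u)$, then binary search finds $y<u$ with $\theta'(y)$ and
$\neg\theta'(y+1)$. The statement that it does so is universal, and hence in
$\Gamma$. For the minimization axioms, we use Buss's theorem that each
$\Delta^b_1(E)$ formula is decided by a polynomial-time machine with oracle
$E$, the same machine for all $E$~\cite{Buss}. One call to $\sigma$ therefore
returns a violation or the required element. The statement that it does so is
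again universal.

Each of the two principles can be written as
$\forall u\,\exists z\,\psi(u,z)$ with $\psi\in\Pi^b_1(E)$. Here $z$ codes
either a failure of the assumption on $E$, or the minimal element or list that
the principle promises. Suppose that the principle is provable. Replace $\psi$
by its quantifier-free equivalent $\psi'$. By Herbrand's theorem, there are
terms $f_1,\dots,f_\ell$ with
$\Gamma\vdash\forall u\,\bigvee_i\psi'(u,f_i(u))$. Evaluating these terms and
$\psi'$, a polynomial-time machine finds a suitable $z$, for every $E$ and
every solver $\sigma$.

Run this machine on $u=N=2^n$, with $E$ the relation of a profile that has a
winner. Use $2$-profiles in (i) and $3$-profiles in (ii). In (i), the only
minimal element is the winner. In (ii), no vertex beats the winner, so it
occurs in the list, and comparing the members of the list identifies it. In
both cases we obtain an algorithm of cost $n^{O(1)}$ for the parity of the
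winner. For large $n$, this contradicts Theorem~\ref{thm:lb}. \qed
\end{proof}

\end{document}
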